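# Stable Traveling Loops in Resonant Oscillatory Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traveling loops made of two Bloch walls and two Néel points have been seen in parametrically forced oscillatory media. We prove that the forced complex Ginzburg–Landau equation has such loops as exact localized solutions, and that they are asymptotically stable on an open set of parameters. In a regime of strong dispersion and weak forcing we obtain the law that selects their speed and size. The loops constructed are stable when the linear dispersion exceeds twice the nonlinear dispersion, and unstable when it is smaller.

---

A medium of coupled oscillators forced near twice its own frequency can lock in either of two opposite phases. The walls between these phases may be chiral, and then they move [1]. Kawagishi, Mizuguchi and Sano [2] confirmed this in liquid crystal convection. They also found a closed wall that travels as a whole, with two arcs of opposite chirality meeting at two zeros of the amplitude, the Néel points. They reported that it appears in simulations too, and left the mechanism of its motion open. Theories of forced media have treated spirals around one Néel point [3], asymptotic equations for curved walls [4], and circular localized states [5]. Without forcing, interacting defect pairs have been studied by asymptotics and simulation [6], and rigorously for equal dispersion coefficients [7]. The closest rigorous results concern traveling vortex pairs of the conservative Gross–Pitaevskii equation [8–11], which have no selected speed. To our knowledge, neither the existence nor the stability of a traveling loop in the forced dissipative equation has been proved. Here we prove both, and identify the balance that fixes the motion of the Néel points.

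The amplitude of the oscillation obeys
$$
\partial_tA=(1+i\nu)A+(1+i\alpha)\Delta A-(1+i\beta)|A|^2A+\gamma\bar A,\qquad x\in\mathbb R^2. \tag{1}
$$
Let $\alpha,\beta,\nu,\gamma>0$. Put $A=e^{-i\pi/4}\sqrt{(\nu+\gamma)/\beta}\,u$, and measure time in units of $1/(\nu+\gamma)$ and length in units of $\sqrt{\alpha/(\nu+\gamma)}$. Then
$$
\partial_tu=i\big[\Delta u+(1-|u|^2)u-h(u-\bar u)\big]+\varepsilon G(u),\qquad G(u)=\Delta u+b(1-|u|^2)u+au, \tag{2}
$$
where
$$
\varepsilon=\frac1\alpha,\qquad b=\frac\alpha\beta,\qquad h=\frac{\gamma}{\nu+\gamma},\qquad a=\frac{\alpha}{\nu+\gamma}-\frac\alpha\beta .
$$
This change of parameters is smoothly invertible. The forcing is measured by $h$ and the detuning by $a$.

Let $\Phi=f(r)e^{i\vartheta}$ be the degree-one vortex solution of $\Delta\Phi+(1-|\Phi|^2)\Phi=0$, and set
$$
V_d(x)=\Phi(x-de_1)\,\overline{\Phi(x+de_1)} .
$$
This field has the structure described in [2]. It tends to $1$ at infinity and is near $-1$ at the origin when $d$ is large. Its real part vanishes exactly on the circle $|x|=d$. Its imaginary part has opposite signs on the two semicircles, which are therefore Bloch walls of opposite chirality. They meet at the Néel points $\pm de_1$.

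**Theorem.** *Fix $b>0$ with $b\ne2$, and $\delta>0$. There is $a_0>0$ such that the following holds for every compact interval $\mathcal A$ of values $a$ with $|a|<a_0$ and $(2-b)a>0$. For every sufficiently small $h>0$, all but finitely many $a\in\mathcal A$, and every sufficiently small $\varepsilon>0$ (depending on $h$ and $a$), Eq. (2) has a solution $u=U_\varepsilon(x+cte_2)$, $0<c<\delta$, with these properties.*

*(i) $U_\varepsilon$ tends exponentially to a linearly stable locked state. It has exactly two zeros, of degrees $\pm1$, and $\|U_\varepsilon-V_d\|_{W^{1,\infty}}<\delta$ for some $d$ with $|cd-1|<\delta$.*

*(ii) Up to a relative error less than $\delta$, the speed satisfies*
$$
a=\frac{2-b}{2}\,c^2\ln\frac1c . \tag{3}
$$

*(iii) If $b>2$, the loop is asymptotically stable. There are $C,\kappa>0$ such that, whenever $\|u(0)-U_\varepsilon\|_{H^2}$ is small, some rigid motion $g$ of the plane satisfies*
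$$
\|u(\cdot,t)-U_\varepsilon(g(\cdot)+cte_2)\|_{H^2}\le Ce^{-\kappa t}\|u(0)-U_\varepsilon\|_{H^2}\qquad(t\ge0).
$$
*No symmetry of the perturbation is assumed. The stable loop persists under all small changes of $(\alpha,\beta,\nu,\gamma)$.*

*(iv) If $b<2$, the linearization about the loop has a positive eigenvalue.*

We start from the conservative vortex pair, switch on the forcing, and then switch on the dissipation. Selecting a conservative wave through the balance of a conserved quantity is an established idea; see [12] for one-dimensional dark solitons. Two further difficulties arise here. The forcing is a singular perturbation of the far field, and the gain that sustains the loop might also excite its internal oscillations.

We write $(u|w)=\mathrm{Re}(\bar uw)$, $\langle u,w\rangle=\int(u|w)$ and $\Omega(u,w)=\langle iu,w\rangle$. The $L^p$ norm is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. Put $\Lambda=\sqrt{\ln(1/c)}$. Unless stated otherwise, $c$ is small, constants in $\lesssim$ are independent of $c$ and $h$, and $o(1)$ refers to $c\to0$. A function is *symmetric* if $u(-x_1,x_2)=u(x)=\bar u(x_1,-x_2)$.

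In the moving frame, (2) reads $\partial_tu=-iF(u)+\varepsilon G(u)$, with
$$
F(u)=-\Delta u-ic\,\partial_2u-(1-|u|^2)u+h(u-\bar u).
$$
We denote by $F_0$ the case $h=0$. Define
$$
j(u)=(iu|\nabla u),\qquad J(u)=j(u)+\tfrac c2(|u|^2-1)e_2,
$$
$$
P(u)=\tfrac12\langle i\partial_2u,u-1\rangle,\qquad N(u)=-\int(1-|u|^2)\,j_2(u).
$$
Here $P$ is the momentum, and $(iu|F_0(u))=-\mathrm{div}\,J(u)$.

Besides standard elliptic, spectral and semigroup theory [13], we use three published results.

**(A)** [14,15] The profile $f$ is increasing, $f'(0)>0$, $1-f^2=r^{-2}+O(r^{-4})$ and $f'=O(r^{-3})$. The quadratic form of $L_\Phi=-\Delta-(1-f^2)+2\Phi(\Phi|\cdot)$ is nonnegative and vanishes only on translation modes. These are not in $L^2$, so the form is positive on $H^1\setminus\{0\}$.

**(B)** [9, Thm. 1.1; 10, Prop. 1.2] For small $c$ there is a symmetric finite-energy solution $Q=Q_c$ of $F_0(Q)=0$, tending to $1$ at infinity, with
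$$
\|Q-V_{d_c}\|_{W^{1,\infty}}+\|\nabla(Q-V_{d_c})\|\to0,\qquad cd_c\to1,\qquad cP(Q)\to2\pi .
$$
It has exactly two zeros $p_\pm=\pm(d_c+o(1))e_1$. The map $c\mapsto Q_c-1$ is continuous in the norms $\|\cdot\|_p+\|\nabla\cdot\|_{p-1}$ for $p=5/2,3,\infty$. The Pohozaev identity $2cP(Q)=\|1-|Q|^2\|^2$ holds [11].

**(C)** [10, Prop. 1.4, Cor. 1.7, Prop. 1.8] Let $L_Q=F_0'(Q)$, $\Phi_+=\Phi(\cdot-p_+)$ and $\Phi_-=\bar\Phi(\cdot-p_-)$. For a fixed $R_0$ put
$$
\ell_{\pm,k}(w)=\int_{|x-p_\pm|<R_0}(\partial_k\Phi_\pm\,|\,\Phi_\pm w/Q),\qquad k=1,2 .
$$
If $w=Q\psi\in H^1$ and all four $\ell(w)$ vanish, then
$$
\langle L_Qw,w\rangle\gtrsim\int|Q|^4\big(|\nabla\psi|^2+(\mathrm{Re}\,\psi)^2\big). \tag{4}
$$
Moreover, $L_Q$ has one negative eigenvalue, and its form is nonnegative on functions orthogonal to $i\partial_2Q$.

Since $i\partial_2Q$ is symmetric, there is a symmetric $w_-\in H^1$ with $\langle L_Qw_-,w_-\rangle<0$. By (B), $\Phi_\pm/Q\to\pm1$ uniformly on the two discs of radius $R_0$. Hence $\ell_{\pm,k}(\partial_lQ)=\ell_0\delta_{kl}+o(1)$ with $\ell_0>0$. For symmetric $w$ the four conditions reduce to $\ell_{+,1}(w)=0$.

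As in [9,16], we separate phase perturbations from the others. For real $\theta$,
$$
e^{-i\theta}F(e^{i\theta}u)=F_0(u)-2i\nabla\theta\cdot\nabla u+(-i\Delta\theta+c\,\partial_2\theta+|\nabla\theta|^2)u+h(u-e^{-2i\theta}\bar u). \tag{5}
$$
Suppose $F(U)=0$, $L=F'(U)$ and $w=v+i\theta U$. Linearizing (5) and integrating by parts shows that $\langle Lw,w\rangle$ equals
$$
\mathcal H_U(v,\theta)=\langle Lv,v\rangle+\int\Big[2\nabla\theta\cdot J'(U)v+|U|^2|\nabla\theta|^2+4h\theta(i\bar U|v)+2h\theta^2\,\mathrm{Re}\,U^2\Big], \tag{6}
$$
where $J'(U)v=(iU|\nabla v)+(iv|\nabla U)+c(U|v)e_2$. The natural norm is
$$
n(v,\theta)^2=\|v\|_{H^1}^2+\|\nabla\theta\|^2+h\|\theta\|^2 .
$$
We write $n_0$ when the last term is omitted; $\mathcal H_Q$ is always taken with $h=0$. Call $(v,\theta)$ *adapted* if $(iQ|v)=0$ outside the unit discs about $p_\pm$ and $\theta$ is harmonic inside them. Each $w\in H^1$ equals $v+i\theta Q$ for a unique adapted pair.

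**Lemma 1.** *If $(v,\theta)$ is adapted, $n_0<\infty$, $\theta\in L^3$ and $\ell(v+i\theta Q)=0$, then $\mathcal H_Q(v,\theta)\gtrsim n_0^2$.*

*Proof.* Cutting off $\theta$ at a large radius changes $\nabla\theta$ arbitrarily little in $L^2$. We may thus assume $v+i\theta Q=Q\psi\in H^1$. Outside the discs, $v=Q\,\mathrm{Re}\,\psi$ and $\theta=\mathrm{Im}\,\psi$, so (4) controls $v$ and $\nabla\theta$ in $L^2$ there.

Let $r$ be the distance to one zero, and $m$ the mean of $\theta$ on $1<r<2$. Harmonic extension gives $\|\theta-m\|_{H^1(r<1)}\lesssim\|\nabla\theta\|_{L^2(1<r<2)}$. Hardy's inequality gives
$$
\int_{r<1}r^2|\psi-im|^2\lesssim\int_{r<2}r^4|\nabla\psi|^2+\int_{1<r<2}|\psi-im|^2 .
$$
In the disc, $|Q|$ is comparable to $r$ and $v=Q(\psi-im)-iQ(\theta-m)$. Hence $\|v\|^2+\|\nabla\theta\|^2\lesssim\mathcal H_Q$. Finally, (6) gives $\|\nabla v\|^2\le2\mathcal H_Q+C(\|v\|^2+\|\nabla\theta\|^2)$. ∎

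The threshold $b=2$ comes from the following computation. It requires a more accurate approximation of $Q$ than (B) provides.

**Lemma 2.** *$N(Q_c)=(2\pi+o(1))\,c\Lambda^2$.*

*Proof.* For $d$ near $d_c$ write $V=V_d=e^{i\theta}(Q+v)$, where $\theta=\arg(V/Q)$ outside the unit discs and $\theta$ is harmonic inside. The pair is adapted, $n_0<\infty$ and $\theta\in L^3$. The function $w=v+i\theta Q$ is symmetric and equals $V-Q+O(\|V-Q\|_\infty^2)$. Therefore
$$
\ell_{+,1}(w)=-\ell_0(d-d_c)+O(|d-d_c|^2)+o(1).
$$
This vanishes at some $d=d_c+o(1)$, which we fix. Then $\|v\|_\infty=o(1)$.

Pair (5), for $h=0$ and $u=Q+v$, with $v$. Pair the identity $J(V)=J(u)+|u|^2\nabla\theta$ with $\nabla\theta$, and use $\mathrm{div}\,J(Q)=0$. The sum is
$$
\langle F_0(V),e^{i\theta}v\rangle+\int\nabla\theta\cdot J(V)=\mathcal H_Q(v,\theta)+O(\|v\|_\infty)\,n_0^2 . \tag{7}
$$
Denote the two factors of $V$ by $V_\pm$, their squared moduli by $\rho_\pm$, and the distances to their centers by $r_\pm$. Then
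$$
F_0(V)=-ic\,\partial_2V-2\nabla V_+\cdot\nabla V_-+(1-\rho_+)(1-\rho_-)V .
$$
For $r_+\le d$ we have $\nabla V_-=-\frac{i}{2d}V_-e_2+O((1+r_+)/d^2)$, so
$$
F_0(V)=-i(c-1/d)V_-\partial_2V_++O(c^2).
$$
The region $r_-\le d$ is its mirror image. Elsewhere $F_0(V)=O(r_+^{-2})$. Thus $\|F_0(V)\|=o(c\Lambda)$.

The field $j(V_+)+j(V_-)$ is divergence free and lies in $L^2$. Subtracting it from $J(V)$ leaves
$$
(\rho_--1)j(V_+)+(\rho_+-1)j(V_-)+\tfrac c2(\rho_+\rho_--1)e_2,
$$
whose $L^2$ norm is $O(c)$. Lemma 1 and (7) now give $n_0=o(c\Lambda)$. Since $\|j(Q)\|\lesssim\Lambda$ and $\|1-|V|^2\|\lesssim1$,
$$
|N(Q)-N(V)|\lesssim\Lambda n_0=o(c\Lambda^2).
$$

By reflection,
$$
N(V)=2\int\rho_+\rho_-(1-\rho_+\rho_-)\,\partial_1\ln r_- .
$$
The weight equals $\rho_+(1-\rho_+)+\rho_-(1-\rho_-)+O((1-\rho_+)(1-\rho_-))$. The second term contributes zero by oddness, and the third contributes $O(d^{-2})$. The mean of $\partial_1\ln r_-$ on the circle $r_+=r$ is $1/(2d)$ for $r<2d$ and zero for $r>2d$. Hence
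$$
N(V)=\frac{2\pi}{d}\int_0^{2d}f^2(1-f^2)\,r\,dr+O(d^{-2})=\frac{2\pi\ln d+O(1)}{d}.\qquad∎
$$

We now switch on the forcing. It replaces the algebraic tail of $Q$ by an exponential one, so the far-field phase must be corrected first.

**Lemma 3.** *Let $I$ be a compact interval of small positive speeds. For small $h>0$ there are symmetric solutions $U\in1+H^2$ of $F(U)=0$, continuous in $c\in I$, such that as $h\to0$, uniformly on $I$,*
$$
\|U-Q\|_{W^{1,\infty}}+\|\nabla(U-Q)\|+\big\||U|^2-|Q|^2\big\|+\sqrt h\,\|U-1\|\to0 . \tag{8}
$$

*Proof.* Constants in this proof may depend on $I$. Put $\theta_0=-e^{\Delta/h}\,\mathrm{Im}\,Q$. Since $\nabla Q\in L^{3/2}$ and $Q-1\in L^4$, heat kernel estimates give
$$
\|\nabla\theta_0\|_{H^2}\lesssim h^{1/6},\quad\|\theta_0+\mathrm{Im}\,Q\|\lesssim h^{-1/3},\quad\|\theta_0\|_4\lesssim1,\quad\|\theta_0\|_\infty\lesssim h^{1/4}.
$$
Also $2(\mathrm{Re}\,Q-1)=|Q|^2-1-|Q-1|^2\in L^2$. Hence both $e^{i\theta_0}Q-1$ and $E_0=Q-e^{-2i\theta_0}\bar Q$ have $L^2$ norm $O(h^{-1/3})$.

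For symmetric $v$, $i\theta$ and $\varphi$, introduce the Hilbert norms
$$
\|(v,\theta)\|_{\mathcal X}^2=\|v\|_{H^2}^2+\|\nabla\theta\|_{H^2}^2+h\|\theta\|^2,\qquad
\|\varphi\|_{\mathcal Y}^2=\|\varphi\|^2+\|(h-\Delta)^{-1/2}(iQ|\varphi)\|^2 .
$$
The Fourier transform gives
$$
\|\varphi\|_{\mathcal Y}\lesssim h^{-1/2}\|\varphi\|,\qquad
\|\varphi\|_{\mathcal Y}\lesssim\|\varphi\|+|\ln h|^{1/2}\|\varphi\|_1,\qquad
\|\theta\|_\infty\lesssim|\ln h|^{1/2}\|(v,\theta)\|_{\mathcal X}. \tag{9}
$$

Let $\mathcal M(v,\theta)=(L_Q+2h)(v+i\theta Q)$. We show that $\mathcal M:\mathcal X\to\mathcal Y$ has a right inverse bounded uniformly in $h$. Give each symmetric $w\in H^1$ the norm $n$ of its adapted pair. By (6), the form of $L_Q+2h$ is uniformly bounded in this norm. It is uniformly positive on a hyperplane, by Lemma 1 and $\|\theta\|\lesssim\|\theta Q\|+\|\nabla\theta\|$. It is uniformly negative on $w_-$. By the min–max principle it is uniformly invertible, so $\mathcal M(v,\theta)=\varphi$ has a solution with $n\lesssim\|\varphi\|_{\mathcal Y}$.

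Replace $\theta$ by $e^\Delta\theta$ and add $i(\theta-e^\Delta\theta)Q$ to $v$. The equation then bounds $\Delta v$, which gives $\|(v,\theta)\|_{\mathcal X}\lesssim\|\varphi\|_{\mathcal Y}$. We use the right inverse of least norm, $\mathcal M^*(\mathcal M\mathcal M^*)^{-1}$, which is continuous in $c$.

Set $\Theta=\theta_0+\theta$ and $U=e^{i\Theta}(Q+v)$. By (5), the equation $F(U)=0$ becomes
$$
\mathcal M(v,\theta)+\big[L_Q(i\theta_0Q)+hE_0\big]+\mathcal N_1+\mathcal N_2=0 .
$$
Here
$$
\mathcal N_1=F_0(Q+v)-L_Qv-2i\nabla\Theta\cdot\nabla v+(-i\Delta\Theta+c\,\partial_2\Theta)v+|\nabla\Theta|^2(Q+v),
$$
$$
\mathcal N_2=h\big[(1-e^{-2i\theta}-2i\theta)Q-(1-e^{-2i\theta})E_0\big]-h\big[v+e^{-2i\Theta}\bar v\big].
$$
The source term is $O(h^{1/6})$ in $\mathcal Y$, because $(iQ|L_Q(i\theta_0Q))=-\mathrm{div}(|Q|^2\nabla\theta_0)$.

Consider a ball of radius $Ch^{1/6}$ in $\mathcal X$. Each term of $\mathcal N_1$ has at least two small $L^2$ factors. On this ball, $\mathcal N_1$ and the first part of $\mathcal N_2$ have Lipschitz constant $O(h^{1/6})$ into $L^1\cap L^2$. The second part of $\mathcal N_2$ has Lipschitz constant $O(h^{1/6})$ into $\mathcal Y$, by the first inequality in (9). Thus $\mathcal N_1+\mathcal N_2$ has Lipschitz constant $O(h^{1/6}|\ln h|^{1/2})$ into $\mathcal Y$, and its value at zero is $O(h^{1/3}|\ln h|^{1/2})$.

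The contraction principle gives a solution of size $O(h^{1/6})$, continuous in $c$. By (9), $\|\Theta\|_\infty\to0$. These bounds and interior gradient estimates give (8). ∎

From now on $h$ is so small, given $I$, that $h\le c^2$, the left side of (8) is at most $c$, and $\langle Lw_-,w_-\rangle<0$, where $L=F'(U)$. We write $\rho=|U|^2$ and $d=d_c$. The symbol of $L$ at infinity is positive definite. Hence $L$ is Fredholm of index zero, and $U-1$ decays exponentially with all its derivatives.

Let $2\le R\le d/2$. From (B), (8) and the equation,
$$
\|U\|_{W^{1,\infty}}+\|1-\rho\|+\|\nabla U\|_4+\|\nabla^2U\|\lesssim1,\quad
\|\nabla U\|\lesssim\Lambda,\quad
\|\nabla U\|_{L^2(|x-p_\pm|<2R)}\lesssim\sqrt{\ln R}. \tag{10}
$$
Let $\chi_R^\pm$ be a radial cutoff about $p_\pm$, equal to $1$ up to radius $R$ and to $0$ beyond $2R$, with gradient $O(1/R)$. We need two estimates for the localized translations $\chi_R^\pm\partial_kU$:
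$$
\int\chi_R^\pm(i\partial_1U|\partial_2U)\to\pm\pi\qquad(R\to\infty,\ c\to0), \tag{11}
$$
$$
|\langle L(v+i\theta U),\chi_R^\pm\partial_kU\rangle|\lesssim R^{-1}\sqrt{\ln R}\;n(v,\theta)\qquad(v,\theta\in H^1). \tag{12}
$$
For (11), use $2(i\partial_1U|\partial_2U)=\mathrm{curl}\,j(U)$ and integrate by parts. On the annulus, $j(U)-j(V_d)\to0$ in $L^2$, and the circulation of $j(V_d)$ tends to $\pm2\pi$.

For (12), linearize at $U$ the identity
$$
(F(u)|\partial_ku)=\partial_k\Big[\tfrac12|\nabla u|^2+\tfrac14(1-|u|^2)^2+h(\mathrm{Im}\,u)^2+\tfrac c2j_2\Big]-\sum_l\partial_l(\partial_lu|\partial_ku)-\tfrac c2\partial_2j_k ,
$$
and move the outer derivatives onto the cutoff. Every flux except the $h$ term is invariant under constant phase rotations. The variation of the fluxes is therefore bounded by a multiple of
$$
(|\nabla U|+|1-\rho|+c)(|v|+|\nabla v|+|\nabla\theta|)+h(|v|+|\theta|).
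$$
Now (12) follows from (10) and $(c+\sqrt h)R\lesssim1$.

Put $\chi=\chi^+_{d/2}$. The next lemma separates a common displacement $\xi$ of the Néel points from their relative displacement $\eta$.

**Lemma 4.** *(a) If $w\in H^1$ and $\Omega(w,\partial_kU)=0$ for $k=1,2$, then*
$$
w=(\xi+\chi\eta)\cdot\nabla U+v+i\theta U,\qquad \xi,\eta\in\mathbb R^2,\qquad|\eta|\lesssim\Lambda\,n(v,\theta),\qquad n(v,\theta)^2\lesssim\langle Lw,w\rangle . \tag{13}
$$
*(b) The kernel of $L$ is spanned by $\partial_1U,\partial_2U$. The family $c\mapsto U$ is analytic, and $P'=dP(U)/dc<0$.*

*Proof.* (a) Every $H^1$ function is $v+i\theta U$ for a unique adapted pair, since $(Q|U)\gtrsim1$ outside the unit discs. Because $\ell_{\pm,k}(\partial_lQ)=\ell_0\delta_{kl}+o(1)$, we can choose $\xi,\eta$ so that the pair in (13) satisfies $\ell(v+i\theta Q)=0$. Comparing coefficients in (6), and using
$$
h\int\theta^2|U-1|\lesssim h\|U-1\|\,\|\theta\|\,\|\nabla\theta\|,
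$$
we obtain from Lemma 1 that $\mathcal H_U=\mathcal H_Q+2h\|\theta\|^2+O(c)n^2\gtrsim n^2$.

Next, $\Omega(\partial_1U,\partial_2U)=0$ by parity in $x_1$, and
$$
|\Omega(v,\partial_kU)|\lesssim\Lambda n,\qquad\Omega(i\theta U,\partial_kU)=-\tfrac12\int(1-\rho)\partial_k\theta=O(n).
$$
The hypothesis and (11) give $|\eta|\lesssim\Lambda n$. Since $L\partial_kU=0$ and $\|\chi\eta\cdot\nabla U\|_{H^1}\lesssim\Lambda|\eta|$, estimate (12) yields
$$
\langle Lw,w\rangle=\mathcal H_U(v,\theta)+O(c\Lambda^4)n^2\gtrsim n^2.
$$

(b) We use the counting argument of [17]. Rotating the equation shows that $Z=x_1\partial_2U-x_2\partial_1U$ satisfies $LZ=ic\,\partial_1U$. Thus $\Omega(w,\partial_1U)=0$ for $w\in\ker L$. The same holds for $w_-$ by parity. Some nontrivial combination of $w$ and $w_-$ also satisfies $\Omega(\cdot,\partial_2U)=0$. By (a) its form is nonnegative, so it is a multiple of $w$. Then $n=0$, and $w=\xi\cdot\nabla U$.

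Hence $L$ is invertible on symmetric functions. The implicit function theorem makes the family analytic, and $y=\partial_cU$ satisfies $Ly=i\partial_2U$ and $P'=\Omega(\partial_2U,y)=\langle Ly,y\rangle$. If $P'=0$, then (a) puts $y$ in the kernel, which is impossible. If $P'>0$, write $w_-=ty+w'$ with $\Omega(w',\partial_2U)=0$. Then $\langle Lw_-,w_-\rangle=t^2P'+\langle Lw',w'\rangle\ge0$, a contradiction. ∎

We turn to internal oscillations. A mode of frequency $\omega\ge0$ is a nonzero pair $w=(w_1,w_2)$ of $H^2$ functions with
$$
Lw_1=-i\omega w_2,\qquad Lw_2=i\omega w_1 . \tag{14}
$$
We first show that an isolated vortex traps no such mode. For equivariant perturbations this is due to Collot, Germain and Pacherie [18], who have also used comparison arguments from infinity for one-dimensional solitons. We need all angular harmonics.

**Lemma 5.** *With $L_\Phi$ in place of $L$, Eq. (14) has no nonzero solution in $H^2$.*

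*Proof.* For $\omega=0$ this is (A). For $\omega>0$, separation of variables reduces the problem to
$$
w_1=e^{i\vartheta}(S\cos m\vartheta+iD\sin m\vartheta),\qquad w_2=e^{i\vartheta}(S\sin m\vartheta-iD\cos m\vartheta),
$$
with $m\in\mathbb Z$ and real $S(r),D(r)$. Put $q=\omega+2m/r^2$ and $H=-\partial_r^2-r^{-1}\partial_r+(m^2+1)/r^2+f^2-1$. Then
$$
(H+2f^2)S+qD=0,\qquad HD+qS=0 . \tag{15}
$$
For $\sqrt r\,(S,D)$ this is a constant coefficient system with an $O(r^{-2})$ perturbation. Two characteristic roots are imaginary and distinct. The others are $\pm k$, with $k^2=1+\sqrt{1+\omega^2}$. By Levinson's theorem [13], a nonzero $L^2$ solution can be normalized so that $(S,D)\sim r^{-1/2}e^{-kr}(k^2,\omega)$, with the corresponding asymptotics for derivatives.

Thus $\tilde S=S/f$ and $\tilde D=D/f$ are positive and decreasing for large $r$. They satisfy
$$
(rf^2\tilde S')'=rf^2\big[(m^2/r^2+2f^2)\tilde S+q\tilde D\big],\qquad
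(rf^2\tilde D')'=rf^2\big[(m^2/r^2)\tilde D+q\tilde S\big].
$$
Integrating inward, both stay positive and decreasing on the whole half-line where $q>0$. Where $q\le0$, we have $|q|\le2|m|/r^2$. Consequently $qSD\ge-2|m||SD|/r^2$ everywhere.

Pairing (15) with $(S,D)$ now gives
$$
0\ge\int\Big[S'^2+D'^2+\frac{(m^2+1)(S^2+D^2)-4|m||SD|}{r^2}+(3f^2-1)S^2+(f^2-1)D^2\Big]r\,dr .
$$
Up to a positive factor, the right side is $\sum_l\langle L_\Phi w_l,w_l\rangle$ with $(S,D)$ replaced by $(|S|,\pm|D|)$ for a suitable sign. This replacement does not increase the $H^1$ norm. By (A) the expression is positive, a contradiction. ∎

Let $B=G'(U)$. For a pair $w$, whose norms are summed in squares over both components, put
$$
\mathcal E=\sum_k\langle Lw_k,w_k\rangle,\qquad\mathcal D=\sum_k\langle Lw_k,Bw_k\rangle .
$$
The sign of $\mathcal D$ decides whether dissipation damps the mode. Up to a multiplication operator acting on $\bar w$,
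$$
B=-L-ic\,\partial_2+(b-1)(1-2\rho)+a+h .
$$
For a solution of (14), the contributions of that multiplication operator to the two terms of $\mathcal D$ cancel. Define the antisymmetric forms
$$
K_1(u,u')=\int(1-\rho)(iu|u'),\qquad K_2(u,u')=\langle u,\partial_2u'\rangle .
$$
Then (14) gives
$$
\mathcal D=-\omega^2\|w\|^2-(b-1-a-h)\mathcal E+4(b-1)\,\omega K_1(w_1,w_2)-2c\,\omega K_2(w_1,w_2). \tag{16}
$$

**Lemma 6.** *Every mode with $\omega>0$ has $\mathcal E\ge0$, and, uniformly over all such modes,*
$$
\omega|K_1(w_1,w_2)|+c\,\omega|K_2(w_1,w_2)|=o(1)\,(\mathcal E+\omega^2\|w\|^2).
$$
*In particular, for fixed $b>2$, $a<0$ and small $c$, we have $\mathcal D\le-\frac12\omega^2\|w\|^2$.*

*Proof.* By (14), $\Omega(w_k,\partial_lU)=0$, so Lemma 4(a) applies to both components and $\mathcal E\ge0$. Take any sequence of modes with $c\to0$, normalized by $\mathcal E+\omega^2\|w\|^2=1$. We may assume $\omega\to\omega_*\in[0,\infty]$.

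If $\omega_*<\infty$, then $\omega w$ is bounded in $H^2$. Its local limits about $p_\pm$ solve (14) for the vortex or its mirror image, so they vanish by Lemma 5. Since $1-\rho$ is uniformly small far from $p_\pm$,
$$
\|(1-\rho)\,\omega w\|\to0 . \tag{17}
$$

Suppose $\omega_*>0$. Then $\omega|K_1|\le\omega^{-1}\|(1-\rho)\omega w\|\to0$, whether $\omega_*$ is finite or not. Also $\|\nabla w\|^2\lesssim\mathcal E+\|w\|^2\lesssim1$, so $c\,\omega|K_2|\lesssim c$.

It remains to treat $\omega_*=0$. Decompose $w_k=T_k+v_k+i\theta_kU$ by (13), with $T_k=(\xi_k+\chi\eta_k)\cdot\nabla U$. Then $n(v_k,\theta_k)\lesssim1$. Put $|\eta|=\max_k|\eta_k|\lesssim\Lambda$ and $s=\max_k(|\xi_k|+|\eta_k|)$. We omit the index $k$ where it plays no role. By (10),
$$
\|\omega\theta U\|\lesssim1+\omega s\Lambda,\qquad\|\omega\theta U\|_{L^2(|x-p_\pm|<2R)}\lesssim1+\omega s\sqrt{\ln R}. \tag{18}
$$

Let $\sigma=\max(\omega,c)$ and $R=1/(8\sigma)$, and test (14) with $\chi_R^\pm\partial_lU$. The cutoff $\chi$ is constant on the support of these functions, so $LT_k=0$ there. The side containing $L$ is thus $O(R^{-1}\sqrt{\ln R})$ by (12). On the other side, (11) shows that the terms from $T_k$ control $\omega\xi_k$ and $\omega(\xi_k+\eta_k)$. The terms from $v_k$ are $O(\omega\sqrt{\ln R})$. By (18), those from $\theta_k$ are
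$$
\pm\frac\omega2\int(1-\rho)\,\partial_l(\chi_R^\pm\theta_k)=O\big(\omega+R^{-1}+R^{-1}\sqrt{\ln R}\;\omega s\big).
$$
The last term can be absorbed, leaving $\omega s\lesssim\sigma\sqrt{\ln(1/\sigma)}$.

It follows that $|\eta|\lesssim\sqrt{\ln(1/\sigma)}$: use $|\eta|\le s$ if $\omega\ge c$, and $|\eta|\lesssim\Lambda$ otherwise. Therefore
$$
\omega s\,(1+|\eta|)\to0,\qquad\|\omega\theta U\|\lesssim\Lambda . \tag{19}
$$

Expand $K_1(w_1,w_2)$. Parity gives $K_1(\partial_1U,\partial_2U)=0$, and so
$$
K_1(T_1,T_2)=O(s|\eta|),\quad K_1(T,v)=O(s),\quad K_1(v_1,v_2)=O(1),\quad K_1(i\theta_1U,i\theta_2U)=0 .
$$
The remaining terms satisfy
$$
\omega K_1(T,i\theta U)=\frac\omega4\int(1-\rho)^2\,\mathrm{div}[\theta(\xi+\chi\eta)]=O(\omega s+c\Lambda^2),
$$
$$
\omega|K_1(v,i\theta U)|\lesssim\|(1-\rho)\omega\theta U\|\lesssim\|(1-\rho)\omega w\|+\omega+\omega s .
$$
By (17) and (19), $\omega K_1(w_1,w_2)\to0$.

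For $K_2$, put $v'=v+\chi\eta\cdot\nabla U$, so that $\|v'\|_{H^1}\lesssim\Lambda^2$. Any term containing $v'$ contributes $O(\Lambda^4)$ to $\omega K_2$, by (19), once the derivative is placed on $v'$. Parity and antisymmetry give $K_2(\partial_kU,\partial_lU)=0$. The other terms are
$$
K_2(i\theta U,\partial_lU)=-\tfrac12\int(j_l\,\partial_2\theta+j_2\,\partial_l\theta),\qquad
K_2(i\theta_1U,i\theta_2U)=\tfrac12\int\rho\,(\theta_1\partial_2\theta_2-\theta_2\partial_2\theta_1).
$$
By (19) they contribute $O(\Lambda)$ to $\omega K_2$. Hence $c\,\omega K_2(w_1,w_2)=O(c\Lambda^4)\to0$. ∎

We can now switch on the dissipation.

**Proof of the Theorem.** Define $M(c)=\langle G(U),i\partial_2U\rangle$. Using $F(U)=0$ and $\langle\bar U,i\partial_2U\rangle=0$, we find
$$
M=-c\|\partial_2U\|^2+(b-1)N(U)+2(a+h)P(U). \tag{20}
$$
Since $\|\partial_2V_d\|^2=2\pi\ln d+O(1)$, we have $\|\partial_2U\|^2=(2\pi+o(1))\Lambda^2$. Our choice of $h$ gives $N(U)=N(Q)+O(c\Lambda)$. Pairing $F(U)=0$ with $x\cdot\nabla U$ gives
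$$
cP(U)=\tfrac12\|1-\rho\|^2+2h\|\mathrm{Im}\,U\|^2=2\pi+o(1).
$$
With Lemma 2, we obtain
$$
M=2P\,(a-a_*(c)),\qquad a_*(c)=\Big(\frac{2-b}2+o(1)\Big)c^2\ln\frac1c . \tag{21}
$$

Fix $c_2$ so small that all the preceding estimates hold for $c\le c_2$, with errors small compared with $\min(\delta,1)$. Put $a_0=\frac14|2-b|c_2^2\ln(1/c_2)$. Given $\mathcal A$, choose $c_1$ with $|2-b|c_1^2\ln(1/c_1)<\min_{\mathcal A}|a|$, and take $I=[c_1,c_2]$.

For small $h$, the function $a_*$ is analytic on $I$, and $\mathcal A$ lies strictly between its endpoint values. It has finitely many critical values. For any other $a\in\mathcal A$, let $c$ be the smallest root of $a_*(c)=a$. Then $a_*'(c)$ is nonzero and has the sign of $2-b$. From here on $a$ and $h$ are fixed, constants may depend on them, and limits refer to $\varepsilon\to0$.

Since $F'(1)=\mathrm{diag}(2,2h)$ on constants, there is a locked state $z_\varepsilon=1+O(\varepsilon)$. We solve $F(u)+i\varepsilon G(u)=0$ for $u\in z_\varepsilon+H^2$ even in $x_1$. In this class, the kernel and cokernel of $L$ are spanned by $\partial_2U$. After fixing the translation, Lyapunov–Schmidt reduction leaves one analytic equation in the speed and $\varepsilon$. It vanishes identically at $\varepsilon=0$. Pairing with $\partial_2U$ and dividing by $\varepsilon$ turns it into $M+O(\varepsilon)=0$.

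The root of $M$ is simple, so we obtain solutions $U_\varepsilon$ with speeds $c+O(\varepsilon)$, analytic in $\varepsilon$. They converge to $U$ in $W^{1,\infty}$ and approach $z_\varepsilon$ exponentially. They are $C^1$-close to $V_d$, whose two zeros are nondegenerate. This proves (ii), and (i) apart from the stability of $z_\varepsilon$.

The linearization is $\mathcal L_\varepsilon=-iL_\varepsilon+\varepsilon B_\varepsilon$, where $L_\varepsilon=F'(U_\varepsilon)$ is self-adjoint and $B_\varepsilon=G'(U_\varepsilon)$. Apart from an imaginary Doppler shift, its symbol at infinity is a real $2\times2$ matrix with
$$
\text{trace}=2\varepsilon\big(-|k|^2-b+a+O(\varepsilon)\big),\qquad\det=(|k|^2+2)(|k|^2+2h)+O(\varepsilon)(1+|k|^4).
$$
The trace is negative and the determinant positive. Hence $z_\varepsilon$ is linearly stable, and the essential spectrum lies strictly to the left of the imaginary axis. The operator $\mathcal L_\varepsilon$ is sectorial, and its spectrum on or to the right of that axis consists of isolated eigenvalues.

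Consider first the eigenvalues near zero. The operator $\mathcal L_0=-iL$ is nilpotent on $X_0=\mathrm{span}\{\partial_1U,Z,\partial_2U,y\}$. The form $\Omega$ is nondegenerate there, because $\Omega(\partial_1U,Z)=P$ and $\Omega(\partial_2U,y)=P'$. Let $X_1$ be the $\Omega$-complement of $X_0$, which is invariant. For $w\in X_1$, orthogonality to $y$ and $Z$ bounds $\xi$ in (13) by a multiple of $n$. Hence
$$
\langle Lw,w\rangle\gtrsim\|w\|_{H^1}^2\qquad(w\in X_1). \tag{22}
$$
Zero is therefore an isolated eigenvalue of $\mathcal L_0$ of algebraic multiplicity four. For small $\varepsilon$, the operator $\mathcal L_\varepsilon$ has exactly four eigenvalues in a fixed small disc about zero.

The two with odd parity in $x_1$ remain zero, since $\mathcal L_\varepsilon\partial_1U_\varepsilon=0$ and the rotation mode $Z_\varepsilon$ is mapped to a multiple of $\partial_1U_\varepsilon$. One even eigenvalue is zero, with eigenfunction $\partial_2U_\varepsilon$. The other, $\lambda_\varepsilon$, is thus the trace of $\mathcal L_\varepsilon$ on the even spectral plane.

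Let $\mathcal L'$ be the $\varepsilon$-derivative of $\mathcal L_\varepsilon$ at zero. First-order perturbation theory gives
$$
\lambda_\varepsilon=\varepsilon\,\frac{\Omega(\mathcal L'\partial_2U,y)+\Omega(\partial_2U,\mathcal L'y)}{\Omega(\partial_2U,y)}+O(\varepsilon^2).
$$
Here $\mathcal L'=B-iL'$ with $L'$ formally self-adjoint, so $L'$ cancels in the numerator. Differentiating $M=\langle G(U),i\partial_2U\rangle$ shows that what remains is $M'(c)$. Thus
$$
\lambda_\varepsilon=-2\varepsilon\,\frac{P}{P'}\,a_*'(c)+O(\varepsilon^2). \tag{23}
$$
Since $P>0>P'$, this eigenvalue has the sign of $2-b$. This proves (iv).

Now let $b>2$. Suppose that, along a sequence $\varepsilon\to0$, there are eigenvalues outside the small disc with real part $\mu\ge0$ and imaginary part $\omega\ge0$. In real form,
$$
\mathcal L_\varepsilon w_1=\mu w_1-\omega w_2,\qquad\mathcal L_\varepsilon w_2=\mu w_2+\omega w_1,\qquad\|w\|=1 .
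$$
Pairing with $L_\varepsilon w_k$ and summing gives
$$
\mu\sum_k\langle L_\varepsilon w_k,w_k\rangle=\varepsilon\sum_k\langle L_\varepsilon w_k,B_\varepsilon w_k\rangle\le\varepsilon\big(C-\tfrac12\|\Delta w\|^2\big). \tag{24}
$$
The spectral projection for the disc annihilates $w$ and converges to that of $\mathcal L_0$. By (22), the sum on the left of (24) is bounded below by a positive constant. Hence $w$ is bounded in $H^2$, $\mu=O(\varepsilon)$, $\omega$ is bounded, and $\liminf\mathcal D(w)\ge0$.

Along a subsequence, $\omega\to\omega_*>0$ and $w\rightharpoonup w_*$ in $H^2$. The limit solves (14), so $\mathcal D(w_*)\le-\frac12\omega_*^2\|w_*\|^2$ by Lemma 6. The remainder $\tilde w=w-w_*$ solves (14) up to $o(1)$ in $L^2$, so it satisfies (16) up to $o(1)$. It tends to zero locally, which gives
$$
K_1(\tilde w_1,\tilde w_2)\to0,\qquad\mathcal E(\tilde w)\ge\tfrac12\|\nabla\tilde w\|^2-o(1).
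$$
Since $2|K_2(\tilde w_1,\tilde w_2)|\le\|\tilde w\|\,\|\nabla\tilde w\|$, Eq. (16) yields $\mathcal D(\tilde w)\le-\frac12\omega_*^2\|\tilde w\|^2+o(1)$. Cross terms vanish by weak convergence. Therefore $\limsup\mathcal D(w)\le-\frac12\omega_*^2$, a contradiction.

The spectrum thus lies strictly in the left half-plane, apart from a triple zero. The generalized kernel is the tangent space to the orbit of $U_\varepsilon$ under rigid motions. Choose $t_0$ so that $e^{t_0\mathcal L_\varepsilon}$, composed with the complementary projection, has norm at most $1/4$ on $H^2$. Let $\tau$ be the translation undergone by the loop in time $t_0$.

For small $w\in H^2$, the flow maps $U_\varepsilon+w$ in time $t_0$ to
$$
\tau\big(U_\varepsilon+e^{t_0\mathcal L_\varepsilon}w+O(\|w\|_{H^2}^2)\big).
$$
Rigid motions act isometrically on $H^2$, and smoothly on the exponentially localized profile. Absorbing the tangent component, we can write this as $\tau g_1(U_\varepsilon+w^{(1)})$, with $\|w^{(1)}\|_{H^2}\le\frac12\|w\|_{H^2}$ and $g_1$ within $C\|w\|_{H^2}$ of the identity. Iteration gives
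$$
u(mt_0)=\tilde g_1\cdots\tilde g_m\,\tau^m(U_\varepsilon+w^{(m)}),\qquad\tilde g_k=\tau^kg_k\tau^{-k}.
$$
Each $\tilde g_k$ is within $Ck2^{-k}\|w\|_{H^2}$ of the identity, so the infinite product converges. Its tail, seen from the loop at time $mt_0$, is $\prod_{k>m}\tau^{k-m}g_k\tau^{m-k}$, which is within $C2^{-m}\|w\|_{H^2}$ of the identity. This gives the estimate in (iii) at the times $mt_0$. Lipschitz dependence on initial data gives it in between.

Finally, zero is algebraically simple in the even class. The implicit function theorem therefore continues the loop under changes of all four parameters. The triple zero persists by symmetry, and the spectral gap persists because the operators are uniformly sectorial and vary continuously. ∎

Equation (20) gives a mechanism for the motion observed in [2]. Each Néel point is carried by the phase gradient of the other, so the pair travels with speed $c\simeq1/d$. Three effects then act on the size of the loop. The first is the friction $-c\|\partial_2U\|^2$, which shrinks it. The second, $(b-1)N$, comes from the phase current emitted by each core when $\alpha>\beta$, and pushes the points apart; such repulsion is known for driven condensates [19]. By Lemma 2 it exceeds the friction at leading order exactly when $\alpha>2\beta$. The third, $2(a+h)P$, comes from the detuning of the locked background. For negative detuning it confines the pair with a strength proportional to $d$, while the net repulsion falls off as $(\ln d)/d$. Their balance is the law (3).

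The theorem concerns strong dispersion and weak forcing, and its smallness thresholds are not explicit. In this regime the Bloch walls are about as broad as the loop itself. We do not claim that the liquid crystal of [2] has coefficients in this range, nor that every loop with $\alpha<2\beta$ is unstable. Whether the stable family continues to thin walls and moderate dispersion remains open.
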